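# A short proof of unique duality for arational trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guirardel and Horbez proved that an arational tree of a free product is determined, up to equivariant homeomorphism, by any one leaf of its dual lamination other than a boundary curve. We give a short proof of this theorem in full generality. Whitehead's cut-vertex argument, applied along a leaf common to two trees, produces a single simplicial tree that maps to both with arbitrarily small volume. The homeomorphism is obtained as a limit from these pairs of maps.

## 1. Introduction

Let $G=G_1*\dots*G_k*F_N$, with the $G_i$ countable and nontrivial, and let $\overline{\mathcal O}$ be the closure of its unprojectivized outer space. For $T\in\overline{\mathcal O}$, write $L^2(T)$ for the dual lamination. Write $\widehat T$ for the union of the metric completion and the Gromov boundary of $T$, with the observers' topology. Definitions are recalled in Section 2.

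**Theorem A** (Guirardel–Horbez [GH, Theorem 13.1]). *Let $T,T'\in\overline{\mathcal O}$, with $T$ arational. Suppose that $L^2(T)\cap L^2(T')$ contains a leaf that is not the axis of an element elliptic in $T$. Then $T'$ is arational, and $\widehat T$ and $\widehat{T'}$ are equivariantly homeomorphic.*

The condition on the leaf is vacuous if $T$ is relatively free. Otherwise $T$ is an arational surface tree, and the condition excludes exactly the lifts of the unused boundary curve.

**Previous proofs.** For free groups, unique duality is due to Bestvina–Reynolds [BR] and Hamenstädt [Ha]. The proof in [BR] combines two structure theorems:

- the map $\mathcal Q:\partial F_N\to\widehat T$ is at most two-to-one outside finitely many orbits (Coulbois–Hilion [CH1]);
- the dual lamination of a free indecomposable tree is minimal up to diagonal leaves (Coulbois–Hilion–Reynolds [CHR]).

These are proved by running Rips induction and splitting induction on band complexes over compact $\mathbb R$-trees. Guirardel and Horbez extend this whole theory to free products and then deduce Theorem A. I know of no earlier proof that avoids it.

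**What is new.** The statement is theirs, and the proof is new. It uses neither structure theorem and does not reprove them. It needs no map $\mathcal Q$, no band complex, and no distinction between Levitt type and surface type. Apart from elementary facts about trees, it uses four background results, (F1)–(F4) below, each of which is also an input to [GH]. No result of [GH] is used. There are three steps.

1. Every Grushko tree can be unfolded along a tail of the common leaf (Section 4).
2. Repeated unfolding creates long edges, and a long piece of the leaf nearly determines a point of $T\times T'$. This gives one Grushko tree with maps of small volume to both $T$ and $T'$ (Section 5).
3. Such maps barely backtrack, so their images in $T\times T'$ converge to the graph of a bijection (Section 6).

Section 7 deduces the other forms of unique duality stated in [GH].

**Borrowed ideas.** Lemma 5 adapts the argument of Whitehead and Stallings [Wh, St]. Cuts and unfoldings for simple elements of free products appear in [GH, §5]; see also [Ly]. Unfolding sequences for dual laminations are studied in [CH2, NPR, BFK]. The use of maps of small volume, and estimates like Lemma 2, go back to [LL, CHL]. The division of edges into short and long ones is taken from [GH, §12].

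## 2. Conventions and quoted facts

**Trees.** A subgroup or element is *peripheral* if it is trivial or conjugate into some $G_i$. A *Grushko tree* is a minimal simplicial $G$-tree without inversions, with trivial edge stabilizers, whose nontrivial vertex stabilizers are the conjugates of the $G_i$. Vertices of valence 2 are allowed, and edges have length 1 unless stated otherwise. We write $|S|$ for the number of orbits of edges of $S$. A cocompact simplicial $G$-tree with no vertex of valence 1 is minimal.

We may assume that Grushko trees are neither points nor lines, since otherwise there are no arational trees. A vertex is *natural* if it has valence at least 3 or nontrivial stabilizer. The natural vertices cut the tree into *natural edges*. These are permuted freely, in at most $r$ orbits, where $r$ depends only on $k$ and $N$.

The trees $U\in\overline{\mathcal O}$ are the nontrivial minimal very small $\mathbb R$-trees. In such a tree, every nontrivial peripheral subgroup fixes exactly one point, and every nontrivial arc stabilizer is cyclic and nonperipheral. We write $\|g\|_U$ for the translation length of $g$, and $C_U(g)$ for its axis or fixed set. Then
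$$d(y,gy)=\|g\|_U+2\,d(y,C_U(g)).$$
If $C_U(g)$ and $C_U(h)$ are disjoint, then $gh$ is hyperbolic and its axis meets both. A *direction* is a component of the complement of a point. Directions generate the *observers' topology*.

A *free factor* is a vertex stabilizer of a simplicial $G$-tree with trivial edge stabilizers in which the $G_i$ are elliptic. It is *proper* if it is neither peripheral nor $G$. A tree $T\in\overline{\mathcal O}$ is *arational* if it is not a metric Grushko tree, but the minimal subtree $T_H$ of each proper free factor $H$ is a metric Grushko tree for $H$.

**Maps.** Maps $f:S\to U$ from a Grushko tree are equivariant and linear on edges. They are onto by minimality. The *volume* $\operatorname{vol}f$ is the sum of the lengths of the segments $f(e)$, over one edge $e$ from each orbit.

Two maps with the same source and target are at bounded distance. Hence maps between Grushko trees are quasi-isometries, and they identify the spaces of ends canonically. Whether a ray has bounded image in $U$ depends only on its end.

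The topology of $\overline{\mathcal O}$ is the equivariant Gromov–Hausdorff topology [Pa]. So if $U_n\to U$, every $f:S\to U$ has *approximations* $f_n:S\to U_n$, meaning that $d(f_n(p),f_n(q))\to d(f(p),f(q))$ for all $p,q$.

**Leaves.** The *boundary* of a Grushko tree $S$ consists of its ends and its vertices of infinite valence. With the observers' topology it is compact, metrizable and independent of $S$. A *leaf* $\ell$ is a pair of distinct boundary points, and $\ell_S$ is the geodesic joining them in $S$. It is a *line* if both points are ends. If $\ell^n\to\ell$, every finite segment of $\ell_S$ lies in $\ell^n_S$ for large $n$. The lamination $L^2(U)$ is the set of limits of axes of nonperipheral elements $g_n$ with $\|g_n\|_U\to0$.

**Quoted facts.** Let $U\in\overline{\mathcal O}$.

- **(F1)** For a map $f:S\to U$ and $p,q\in S$, the set $f([p,q])$ lies within distance $\operatorname{vol}f$ of $[f(p),f(q)]$. See [BFH] and [Ho2, Proposition 3.12]. The bound there is the Lipschitz constant times the covolume. To get our form, let the length of each edge decrease to the length of its image.
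- **(F2)** If $U$ has dense orbits, then it has trivial arc stabilizers, and it is a limit of metric Grushko trees admitting equivariant 1-Lipschitz maps to $U$ [Ho1, Proposition 4.17 and Theorem 5.3].
- **(F3)** If $U$ does not have dense orbits, it has an equivariant Lipschitz map onto a simplicial tree in $\overline{\mathcal O}$. See [Le] and [Ho1, Theorem 4.16].
- **(F4)** If $U$ is arational, then it has dense orbits and its point stabilizers are peripheral or cyclic. It is also *mixing*: every segment is covered by finitely many translates of any given nondegenerate segment. See [Re] and [Ho3, §4].

## 3. First estimates

**Lemma 1.** *If $U\in\overline{\mathcal O}$ has dense orbits, there are maps from Grushko trees to $U$ of arbitrarily small volume.*

*Proof.* It suffices to show that the covolumes of the trees $U_n\to U$ in (F2) tend to 0. If not, then along a subsequence $U_n$ has a natural edge of length at least some $\delta>0$. Its midpoint $m_n$ is moved at least $\delta$ by every $g\ne1$.

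Fix $f:S\to U$, with approximations $f_n:S\to U_n$. After translating and extracting, $m_n=f_n(p_n)$, where $p_n\to p$ in a fixed edge of $S$. Then every $g\neq1$ moves $f(p)$ at least $\delta$, so the orbit of $f(p)$ is not dense. ∎

Call a leaf $\ell$ *thin in $U$* if there is a constant $\kappa$ such that
$$\operatorname{diam}f(\ell_S)\le\kappa\operatorname{vol}f$$
for every Grushko tree $S$ and every map $f:S\to U$.

**Lemma 2.** *(a) If $f:S\to U$ and $p\in C_S(g)$, then $f(p)$ is within $\operatorname{vol}f$ of $C_U(g)$.*

*(b) Every leaf of $L^2(U)$ is thin in $U$, with $\kappa=3$.*

*Proof.* (a) Put $y=f(p)$ and $t=d(y,C_U(g))$. Since $gp\in[p,g^2p]$, (F1) gives
$$2\|g\|_U+2t\ \ge\ d(y,g^2y)\ \ge\ 2d(y,gy)-2\operatorname{vol}f\ =\ 2\|g\|_U+4t-2\operatorname{vol}f .$$

(b) Let $p,q$ be vertices of $\ell_S$ at distance $m\geq 1$, and let $\eta>0$. They lie on the axis of some $g$ with $\|g\|_U\le\eta$, and we may assume $q\in[p,g^mp]$. By (a), $d(f(p),g^mf(p))\le m\eta+2\operatorname{vol}f$. By (F1), $d(f(p),f(q))\le m\eta+3\operatorname{vol}f$. Let $\eta\to0$. ∎

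From now on $T$ is arational.

**Lemma 3.** *For each map $f:S\to T$ there is $\lambda>0$ such that*
$$d_S(p,q)\le\lambda\, d_T(f(p),f(q))+\lambda$$
*whenever $[p,q]$ misses an orbit of edges. In particular, a ray with bounded image in $T$ contains an edge from every orbit, and a nonperipheral element $g$ whose axis misses an orbit of edges has $\|g\|_T\ge1/\lambda$.*

*Proof.* Delete one of the finitely many orbits of open edges. There are finitely many orbits of components $Y$, and each is cocompact under its stabilizer $H$. If $Y$ is unbounded, then $H$ is a proper free factor. By arationality, $Y$ and $T_H$ are cocompact simplicial $H$-trees with the same elliptic subgroups. So there is an equivariant quasi-isometry $Y\to T_H$, and $f|_Y$ is at bounded distance from it. ∎

**Standing hypothesis, until the end of Section 6.** *The leaf $\ell=(\alpha,\xi)$ is thin in both $T$ and $T'$, and is not the axis of an element elliptic in $T$.*

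We prove the conclusion of Theorem A under this hypothesis. By Lemma 2(b), that suffices.

**Lemma 4.** *Let $f_n:S_n\to T$ be maps with $\operatorname{vol}f_n\to0$. Suppose that $K\le G$ is generated by elements $g$, each of which satisfies $g\ell_{S_n}\cap\ell_{S_n}\neq\emptyset$ for all large $n$. Then $K$ fixes a point of $T$, so it is peripheral or cyclic.*

*Proof.* Pick $x_n\in f_n(\ell_{S_n})$. By thinness, $d(x_n,gx_n)\to0$ for each generator $g$, and hence for each $g\in K$. So every element of $K$ is elliptic. Arc stabilizers are trivial, so each nontrivial element has a unique fixed point. These points coincide, since otherwise a product of two elements would be hyperbolic. Now apply (F4). ∎

**A normalization.** Some endpoint of $\ell$ has trivial stabilizer. Indeed, suppose $a\alpha=\alpha$ and $b\xi=\xi$ with $a,b\ne1$. By Lemmas 1 and 4, $\langle a,b\rangle$ is elliptic in $T$, and is peripheral or cyclic. If it is peripheral, then $\alpha=\xi$. Otherwise $\ell$ is the axis of $a$. Both are excluded.

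So we may assume that *$\xi$ has trivial stabilizer*. In particular, $\xi$ is an end. If $\alpha$ is a vertex, choose $a\ne1$ fixing it and replace $\ell$ by $(a\xi,\xi)$. In every $S$ this line lies in the connected set $\ell_S\cup a\ell_S$, so it is still thin in both trees. Thus we may also assume that *$\ell$ is a line*.

A *$\xi$-ray* is a ray in a Grushko tree from a vertex to $\xi$. Every $\xi$-ray has bounded image in $T$ and in $T'$.

## 4. Unfolding along the leaf

A *cut* of a Grushko tree $R$ at a vertex $v$ is a pair $(A,B)$ of disjoint nonempty sets of oriented edges issuing from $v$, such that

- at most one edge issuing from $v$ is outside $A\cup B$, and
- $hA\subset B$ for every $h\in G_v\setminus\{1\}$.

A geodesic *crosses* the cut if it contains an edge of $A$ and an edge of $B$.

**Lemma 5.** *Let $R,S_1,S_2,\dots$ be Grushko trees, and let $\sigma_n$ be an edge of $S_n$. After translating the $\sigma_n$ and passing to a subsequence, there is a cut $(A,B)$ of $R$ with the following property. Given $a\in A$ and $b\in B$, for all large $n$, every line that contains $a$ and $b$ in $R$ contains $\sigma_n$ in $S_n$.*

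*Proof.* Fix $n$. The edge $\sigma_n$ divides the space of ends into two nonempty open sets, its *sides*. Call an oriented edge of $R$ *mixed* if the half-tree into which it points has ends on both sides.

Mixed edges exist: take a line joining the two sides, and an edge outside that line pointing towards it. No ray consists of mixed edges, because the sides are open. So by following mixed edges without backtracking, we reach a vertex $v_n$ from which no mixed edge issues, except possibly the reverse of the edge by which we arrived. As we arrived by a mixed edge, both sides occur among the unmixed edges at $v_n$.

Let $P$ be one side of $\sigma_n$. If $G_{v_n}\neq1$, take the side facing away from the vertex of $S_n$ fixed by $G_{v_n}$. Then $hP\cap P=\emptyset$ for all $h\in G_{v_n}\setminus\{1\}$. Let $A_n$ consist of the unmixed edges at $v_n$ that lead to $P$, and let $B_n$ consist of the other unmixed edges at $v_n$. Then $(A_n,B_n)$ is a cut, and every line crossing it contains $\sigma_n$ in $S_n$.

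After translating and extracting, all the $A_n$ contain a common edge, so $v_n=v$ is constant. By a diagonal extraction, each edge at $v$ is eventually in $A_n$, eventually in $B_n$, or eventually in neither. Let $A$ and $B$ be the sets of edges of the first two kinds. The set $B$ is nonempty: either $G_v\neq1$ and $B\supset hA$ for some $h$, or $v$ has finite valence and $B=B_n$ eventually. The other properties pass directly to the limit. ∎

**Lemma 6.** *Let $(A,B)$ be a cut of $R$ at $v$. Let $\rho\subset R$ be a ray that starts at a vertex, has bounded image in $T$, and crosses no translate of the cut. Then there are a Grushko tree $R'$ with $|R'|=|R|+1$, a map $R'\to R$ sending edges to edges, and a ray of $R'$ mapped isometrically onto $\rho$.*

*Proof.* Detach the edges of $A$ from $v$, attach them to a new vertex $v'$, and add an edge $s$ from $v'$ to $v$. This can be done equivariantly, because the translates of $A$ are disjoint. The result is a Grushko tree $R^+$. Inserting translates of $s$ between the edges of $\rho$ lifts $\rho$ to a ray $\rho^+$.

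By Lemma 3, $\rho^+$ contains a translate $gs$. Whenever it does, exactly one of the two edges of $\rho$ at $gv$ is in $gA$, and by hypothesis the other is not in $gB$. So there is an edge $e$ at $v$ outside $A\cup B$, and that other edge is $ge$. Since $G_vA\subset A\cup B$, the edge $e$ still issues from $v$ in $R^+$. Thus each translate of $s$ in $\rho^+$ is part of a translate of the path $se$, traversed in one direction or the other.

Now slide the terminal end of $s$ along $e$, equivariantly, to get a tree $R'$. The vertex $v$ retains the edges $B\cup\{e\}$ if $G_v=1$, and the edges $G_ve$ otherwise. So $R'$ has no vertex of valence 1, and it is a Grushko tree.

Map $R'$ to $R$ by sending $v'$ to $v$, the slid edge $s'$ to $e$, and each old edge to itself. Replacing each translate of $se$ in $\rho^+$ by the corresponding translate of $s'$ gives the required ray. ∎

**Proposition 7.** *There are Grushko trees and maps $R_0\leftarrow R_1\leftarrow\cdots$, sending edges to edges, with $|R_i|\to\infty$, such that each $R_i$ contains a $\xi$-ray $\rho_i$ that maps isometrically into $R_0$.*

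*Proof.* Let $R$ be any Grushko tree. Choose $f_n:S_n\to T$ with $\operatorname{vol}f_n\to0$, and any edges $\sigma_n\subset S_n$. Lemma 5 gives a cut at a vertex $v$ of $R$. Let $\Gamma$ be the set of $g\in G$ such that $\ell_R$ crosses the $g$-translate of this cut.

If $g,h\in\Gamma$, then $\ell_{S_n}$ contains $g\sigma_n$ and $h\sigma_n$ for large $n$, so it meets $gh^{-1}\ell_{S_n}$. By Lemma 4, the set $\Gamma v$ lies in one orbit of a peripheral or cyclic group. Such an orbit is bounded, or stays at bounded distance from an axis. Since $\xi$ has trivial stabilizer, it is not an end of an axis. So some $\xi$-ray in $\ell_R$ avoids $\Gamma v$, and Lemma 6 applies to it.

Iterate this construction. Any two $\xi$-rays in a tree share a subray, so each composite $R_i\to R_0$ is isometric on some $\xi$-ray. ∎

## 5. One Grushko tree for both trees

Put $U=T'$ if $T'$ has dense orbits. Otherwise let $U$ be the simplicial image of $T'$ given by (F3). In both cases, $\xi$-rays have bounded image in $U$. Give $T\times U$ the diagonal action and the maximum metric.

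**Lemma 8.** *For every $\varepsilon>0$ there are a point $z\in T\times U$, a $\xi$-ray $\rho\subset R_0$ and a number $L$ such that $d(z,gz)\le\varepsilon$ whenever $\rho\cap g\rho$ has length at least $L$.*

*Proof.* We treat the two coordinates separately, always with $\rho\subset\ell_{R_0}$.

For a factor with dense orbits, use Lemma 1 and thinness to choose a map $f$ from a Grushko tree $S$ with $\operatorname{diam}f(\ell_S)\le\varepsilon/2$. Pick $x\in f(\ell_S)$. If $\ell$ and $g\ell$ have a long enough overlap in $R_0$, then by quasi-isometry they meet in $S$. In that case $d(x,gx)\le\varepsilon$.

Now suppose that $U$ is simplicial. Subdivide it so that there are no inversions, and take $f:R_0\to U$ sending vertices to vertices. A bounded infinite walk in a simplicial tree visits some vertex infinitely often. (If it visits a root only finitely often, it eventually stays in one branch; induct on the depth.) Hence there is a vertex $w\in U$ such that the convex hull $W$ of $f^{-1}(w)$ contains a $\xi$-ray $\rho\subset\ell_{R_0}$. It suffices to bound the length of $\rho\cap g\rho$ when $gw\ne w$.

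Let $m$ be the midpoint of an edge of $[w,gw]$, and let $Y_m$ be the convex hull of $f^{-1}(m)$. We claim that $W\cap gW\subset Y_m$. Suppose $p\in W\cap gW$ is outside $Y_m$, and let $Z$ be the complement of the direction at $p$ containing $Y_m$. Then $Z$ is connected, meets both $f^{-1}(w)$ and $f^{-1}(gw)$, and misses $f^{-1}(m)$. This is impossible.

The set $f^{-1}(m)$ is a finite union of $G_m$-orbits. So $Y_m$ is finite, or lies at bounded distance from the axis of a nonperipheral generator of $G_m$. There are finitely many orbits of midpoints $m$. Hence, if the overlaps were unbounded, $\rho$ would contain arbitrarily long segments of translates of the axis of a single element $c$.

By quasi-isometry, the same would hold for each $\rho_i$ in $R_i$. Since $\rho_i$ embeds in $R_0$, so would the axis of $c$, giving $\|c\|_{R_i}=\|c\|_{R_0}$. Once $|R_i|>\|c\|_{R_0}$, this axis misses an orbit of edges of $R_i$. So arbitrarily long segments of $\rho_i$ would miss an orbit of edges, contrary to Lemma 3. ∎

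**Proposition 9.** *For every $\eta>0$ there is a Grushko tree with maps to both $T$ and $U$ of volume at most $\eta$.*

*Proof.* **Short and long edges.** Pass to a subsequence in which each of the at most $r$ lengths of natural edges of $R_i$ either stays below a constant $M$ or tends to infinity. Call the natural edges *short* or *long* accordingly. Long edges exist because $|R_i|\to\infty$. Let $\Phi_i$ be the forest formed by the natural vertices and the short edges.

Fix $j$ with $|R_j|>rM$. For $i\ge j$, the image of $\Phi_i$ in $R_j$ misses an orbit of edges. A nonperipheral element preserving a component of $\Phi_i$ has its axis in $R_j$ inside that image. So Lemma 3, applied to $R_j$, gives $\delta>0$, independent of $i\ge j$, such that

$$g\text{ preserves a component of }\Phi_i\text{ and }\|g\|_T<\delta\quad\Longrightarrow\quad g\text{ is peripheral.}\tag{1}$$

Fix $\varepsilon>0$ with $16r\varepsilon<\delta$, and take $z,\rho,L$ from Lemma 8. Fix $i\ge j$ such that the long edges of $R_i$ have length at least $L$. Shorten $\rho_i$ so that it starts at a natural vertex and maps into $\rho$. Let $E_1,E_2,\dots$ be the long edges that it traverses, in order. By Lemma 3, every orbit of long edges occurs infinitely often in this list.

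**Labels.** Choose orbit representatives of the long edges from the list, and label each by $z$. Extend equivariantly to get a label $z(E)\in T\times U$ on every long edge $E$. If $E_t=gE$ with $E$ a representative, then $E_t\subset\rho_i\cap g\rho_i$. So Lemma 8 gives
$$d(z(E_t),z)\le\varepsilon\quad\text{for all }t.\tag{2}$$

Each long edge has two *tips*, its germs at its endpoints, and these inherit its label. Let $\Delta$ be the graph whose vertices are the tips, in which the last tip of $gE_t$ is joined to the first tip of $gE_{t+1}$, for all $g$ and $t$. It has at most $2r$ orbits of vertices. By (2), adjacent tips have labels at most $2\varepsilon$ apart.

Let $D$ be a component of $\Delta$, with stabilizer $K_D$. All tips in $D$ are attached to one component $Y_D$ of $\Phi_i$, and $K_D$ preserves $Y_D$. Fix $u\in D$. The quotient $D/K_D$ is connected and has at most $2r$ vertices, so every vertex of $D$ is within $2r-1$ steps of $K_Du$. Consequently $K_D$ is generated by elements that move $u$ at most $4r$ steps. These move $z(u)$ at most $8r\varepsilon$.

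By (1), these generators and their pairwise products are peripheral. So they have a common fixed vertex in $R_i$, and $K_D$ is peripheral.

Define points $z_D\in T\times U$ equivariantly, as follows. If $K_D=1$, put $z_D=z(u)$. Otherwise let $z_D$ be the unique fixed point of $K_D$. In that case, for any nontrivial generator $g$, the point $z_D$ is the midpoint of $z(u)$ and $gz(u)$ in each coordinate. So $d(z_D,z(u))\le4r\varepsilon$. In both cases,
$$\text{every label in }D\text{ is within }8r\varepsilon\text{ of }z_D.\tag{3}$$

**Reattaching the long edges.** Choose vertices $y_D$ equivariantly, as follows. If $K_D\ne1$, let $y_D$ be the vertex it fixes, which lies in $Y_D$. If $K_D=1$, let $y_D$ be a new vertex, joined to a vertex of $Y_D$ by a new edge. Now detach each tip in $D$ and reattach it at $y_D$. Regard each long edge as a single edge.

Each tip has moved within a component of the enlarged forest $\Phi_i$, so the result $S^+$ is a tree. It is cocompact, has trivial edge stabilizers, and has the same nontrivial vertex stabilizers as $R_i$. Its minimal subtree $S$ is therefore a Grushko tree.

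Define an equivariant map $f:S^+\to T\times U$ by $f(y_D)=z_D$, extending arbitrarily over the other vertices and linearly over edges. This is consistent: if $y_D=y_{D'}$ with $D\neq D'$, then $z_D$ and $z_{D'}$ are both the fixed point of the stabilizer of that vertex. By (3), each long edge has image of length at most $16r\varepsilon$ in each factor.

In $S^+$ the edges $E_1,E_2,\dots$ are consecutive, so they form a ray. Its image is bounded, by (2) and (3). By cocompactness it eventually lies in $S$. By Lemma 3 it then contains an edge from every orbit of edges of $S$. Thus *every edge of $S$ is long*, and both coordinates of $f|_S$ have volume at most $16r^2\varepsilon$. Since $\varepsilon$ can be arbitrarily small, we are done. ∎

A map onto a simplicial tree has volume at least the covolume of that tree. So $U$ is not simplicial. Therefore **$T'$ has dense orbits and $U=T'$.** By (F2), $T'$ has trivial arc stabilizers.

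## 6. Proof of Theorem A

By Proposition 9, there are Grushko trees $S_n$ with maps $f_n:S_n\to T$ and $f'_n:S_n\to T'$, both of volume at most $\varepsilon_n\to0$. Fix a nonprincipal ultrafilter on $\mathbb N$. In this section, limits and the words "almost all" refer to it. Let $X\subset T\times T'$ be the set of limits of the convergent sequences
$$(f_n(p_n),f'_n(p_n)),\qquad p_n\in S_n.$$
This set is $G$-invariant. We show that it is the graph of a bijection.

**(i) $X$ is nonempty.** Take noncommuting $g,h\in G$. Replacing $h$ by $gh$ if necessary, there is a point $p_n\in C_{S_n}(g)\cap C_{S_n}(h)$ for almost all $n$. By Lemma 2(a), $f_n(p_n)$ is within $\varepsilon_n$ of both $C_T(g)$ and $C_T(h)$. So these closed subtrees meet, and $f_n(p_n)$ is within $\varepsilon_n$ of their intersection.

This intersection is compact. Indeed, a nontrivial elliptic element fixes only one point, and two hyperbolic elements whose axes share a ray commute, since their commutator fixes an arc. Hence $f_n(p_n)$ converges. The same argument applies to $f'_n(p_n)$.

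**(ii) If $(x,x'),(y,y')\in X$, then $X\cap([x,y]\times[x',y'])$ projects onto both segments.** Represent the two points by sequences $p_n$ and $q_n$. Given $w\in[x,y]$, choose $s_n\in[p_n,q_n]$ with $f_n(s_n)\to w$. By (F1) and compactness, $f'_n(s_n)$ converges to a point of $[x',y']$. The other projection is symmetric.

By (i), (ii) and minimality, $X$ projects onto both $T$ and $T'$.

**(iii) If $(x,a),(x,b),(y,a'),(y,b')\in X$ and $x\neq y$, then $[a,b]\cap[a',b']$ has at most one point.** Let $I_n\subset S_n$ be the segment joining representatives of the first two points, and $J_n$ the segment joining representatives of the last two. By (F1), $f_n(I_n)$ shrinks to $x$ and $f_n(J_n)$ shrinks to $y$. So $I_n$ and $J_n$ are disjoint for almost all $n$. Let $s_n$ be the point of $I_n$ nearest to $J_n$.

Suppose that $[a,b]\cap[a',b']$ is nondegenerate, and let $w$ be any interior point of it. For almost all $n$, the point $w$ has an $f'_n$-preimage in $I_n$ and another in $J_n$. The point $s_n$ lies between them, so $f'_n(s_n)\to w$ by (F1). This cannot hold for two different points $w$.

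**(iv) $X$ is the graph of a map $\phi:T\to T'$.** Suppose $(x,a),(x,b)\in X$ with $a\ne b$. There is a nondegenerate segment $J\subset[a,b]$ disjoint from $gJ$ for all $g\in G_x\setminus\{1\}$. Indeed, if $G_x$ fixes a point of $T'$, it permutes the directions there freely, and any $J$ avoiding that point will do. Otherwise, by (F4), $G_x$ is generated by an element $c$ hyperbolic in $T'$, and any $J$ shorter than $\|c\|_{T'}$ will do.

For $g\notin G_x$, (iii) shows that $gJ\cap J$ has at most one point. So any two translates of $J$ by distinct elements share at most one point. As $f'_n$ is onto, summing over orbit representatives $e$ of the edges of $S_n$ gives
$$\operatorname{length}J\le\sum_e\sum_{g\in G}\operatorname{length}\big(g^{-1}J\cap f'_n(e)\big)\le\operatorname{vol}f'_n\le\varepsilon_n .$$
This is a contradiction for large $n$.

**(v) Conclusion.** The map $\phi$ is equivariant and onto, and (ii) gives $\phi([x,y])=[\phi(x),\phi(y)]$. If $\phi$ were not injective, it would be constant on a nondegenerate segment. Since $T$ is mixing, the image of every segment would then be finite, and hence a point. So $T'$ would be a point. Thus $\phi$ is a bijection that preserves segments.

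Fix $x_0\in T$. The points of $\widehat T\setminus T$ correspond to the increasing unions of segments $[x_0,x_m]$ that lie in no segment of $T$. This description involves only segments. So $\phi$ extends to an equivariant bijection $\widehat T\to\widehat{T'}$ preserving betweenness. The extension matches directions with directions, and is therefore a homeomorphism for the observers' topologies.

Finally, let $H$ be a proper free factor. The map $\phi$ carries $T_H$ onto the minimal $H$-subtree of $T'$, changing only the metric on its finitely many orbits of edges. So that subtree is a Grushko tree for $H$. Since $T'$ has dense orbits, it is not itself a Grushko tree. Hence $T'$ is arational. ∎

## 7. The other forms of unique duality

A nonperipheral element is *simple* if it lies in a proper free factor. A leaf is *simple* if it is a limit of axes of simple elements. The following is [GH, Theorem 3″].

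**Corollary 10.** *If $T$ is arational, no simple leaf is the axis of an element elliptic in $T$. So the conclusion of Theorem A holds whenever $L^2(T)\cap L^2(T')$ contains a simple leaf.*

*Proof.* Suppose that the axes of simple elements $g_n$ converge to the axis of an element $c$ elliptic in $T$. Choose a Grushko tree $S_n$ with an edge $\sigma_n$ whose orbit is missed by the axis of $g_n$. For any Grushko tree $R$, Lemma 5 gives a cut of $R$.

No translate of the axis of $c$ crosses this cut. Otherwise, for large $n$, a translate of the axis of $g_n$ would cross it through the same two edges, and would therefore contain $\sigma_n$.

So Lemma 6 applies to a half of the axis of $c$. It gives a tree $R'$ with $|R'|=|R|+1$ and $\|c\|_{R'}=\|c\|_R$. After enough repetitions, the axis of $c$ misses an orbit of edges. This contradicts Lemma 3. ∎

The last statement contains [GH, Theorem 4 and Corollaries 13.2, 13.3].

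**Corollary 11.** *Let $T_n\to T$ and $T'_n\to T'$ in $\overline{\mathcal O}$, with $T$ arational, and let $\ell^n\in L^2(T_n)\cap L^2(T'_n)$. Suppose that $T$ is relatively free, or that every $\ell^n$ is simple. Then the conclusion of Theorem A holds.*

*Proof.* After translating and extracting, the $\ell^n$ contain a common edge in a fixed Grushko tree and converge to a leaf $\ell$. If the $\ell^n$ are simple, so is $\ell$. In either case, $\ell$ is not the axis of an element elliptic in $T$.

Let $f:S\to T$ be a map, with approximations $f_n:S\to T_n$. Any two points $p,q\in\ell_S$ lie in $\ell^n_S$ for large $n$, so $d(f_n(p),f_n(q))\le3\operatorname{vol}f_n$ by Lemma 2(b). In the limit, $d(f(p),f(q))\le3\operatorname{vol}f$. Thus $\ell$ is thin in $T$, and likewise in $T'$. This is the standing hypothesis under which we proved the conclusion of Theorem A. ∎
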